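\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}

\title{\bf Exponentially many integral trees,\\ and trees with prescribed eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A tree is integral when its adjacency eigenvalues are integers. Such trees are known to exist for every diameter. We prove that for every large $n$ there are at least $1.01^n$ integral trees on $n$ vertices. The same bound holds for the trees whose eigenvalues generate any given totally real Galois number field $K$. For $K\neq\Q$, we also show that the eigenvalues of a tree outside $K$ can form any finite set of totally real algebraic integers outside $K$ that is closed under conjugation and change of sign. Finally, every large integer is the nullity of an integral tree.
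\end{abstract}

\section{Introduction}

For a finite simple graph $G$, we write $\varphi(G;x)$, or just $\varphi(G)$, for the characteristic polynomial of its adjacency matrix, and call its zeros the {\sl eigenvalues} of $G$. They are {\sl totally real algebraic integers}, that is, zeros of monic integer polynomials having only real zeros. The field they generate over $\Q$ is the {\sl splitting field} of $G$; it is a totally real Galois number field. If this field is $\Q$, then $G$ is {\sl integral}. The {\sl order} of $G$ is its number of vertices, and the {\sl nullity} of $G$ is the multiplicity of the eigenvalue $0$. Trees are always counted up to isomorphism.

The study of integral graphs goes back to Harary and Schwenk \cite{har}, and that of integral trees to Watanabe and Schwenk \cite{watsc}. Small integral trees are scarce: Brouwer \cite{bro} found that just $28$ have order at most $50$. Csikv\'ari \cite{csi} showed that every finite set of positive integers is the set of positive eigenvalues of a tree, which gives integral trees of all even diameters. Ghorbani, Mohammadian and Tayfeh-Rezaie \cite{gmt} obtained all odd diameters. They later proved that each nullity greater than $1$ belongs to only finitely many integral trees, and asked whether there are arbitrarily large integers that belong to none \cite{gmt2}. Further obstructions to integrality appear in \cite{bms,cjs}, and upper bounds for the number of integral graphs in \cite{aabs,cw}. To our knowledge, it was not known whether integral trees exist for all large orders, or whether their number grows exponentially.

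A related line of work asks which irrational numbers are eigenvalues. Confirming a conjecture of Hoffman \cite{hof}, Estes \cite{est} proved that every totally real algebraic integer is an eigenvalue of a graph. Salez \cite{sal} showed that the graph can be a tree, and Li, So and Gutman \cite{lsg} deduced that every finite set of such numbers lies in the spectrum of a tree. These results on trees give no control over the remaining eigenvalues. Splitting fields have been determined for special families such as abelian Cayley graphs \cite{hlm}.

In this paper, we obtain three results. Let $K$ be any totally real Galois number field. First, for all large $n$, at least $1.01^n$ trees of order $n$ have splitting field $K$ (Theorem \ref{count}). As there are fewer than $3^n$ trees of order $n$ \cite{ott}, the number of integral trees of order $n$ is $\exp(\Theta(n))$. Second, if $K\ne\Q$, then any finite set of nonzero totally real algebraic integers, closed under conjugation and change of sign, lies in the spectrum of a tree {\sl all of whose other eigenvalues are in $K$} (Theorem \ref{inverse}). This determines the possible sets of eigenvalues of a tree outside $K$, for instance outside $\Q(\sqrt2)$. For $K=\Q$ we prove the same when the positive elements of the set are separated by integers. Third, every large integer is the nullity of an integral tree (Theorem \ref{nullity}), which answers the above question from \cite{gmt2}.

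Our starting point is Csikv\'ari's construction, in the recursive form given in \cite{gmt}. The use of the resolvent at the root, together with partial fractions having interlacing poles, follows Salez \cite{sal}, though we do not use his theorem. The idea of exchanging limbs with the same rooted spectral data is due to Schwenk \cite{sch}.

\section{Csikv\'ari's trees}

This section attaches two rational functions to a rooted tree and computes them for the trees of \cite{csi}. By a {\sl square} we mean the square of an integer, $0$ included.

Let $T$ be a rooted tree and let $T'$ be $T$ with its root deleted. The components of $T'$, each rooted at its neighbor of the old root, are the {\sl branches} of $T$. To {\sl attach} a rooted tree $B$ to $T$ is to add a copy of $B$ as a new branch. Forests are bipartite, so $\varphi(T')/\varphi(T)$ is an odd function. We can therefore define $g_T,h_T\in\Q(y)$ by
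$$x\,g_T(x^2)=\frac{\varphi(T';x)}{\varphi(T;x)},\qquad h_T(y)=\frac1{y\,g_T(y)}.$$

\begin{lem}\label{basic}
With $B$ running over the branches of $T$, we have
$$h_T=1-\sum_B g_B\qquad\text{and}\qquad \varphi(T;x)=x\,h_T(x^2)\prod_B\varphi(B;x).$$
In particular, every nonzero zero of $h_T(x^2)$ is an eigenvalue of $T$. If a field $K\subseteq\R$ contains the eigenvalues of all branches, then the eigenvalues of $T$ outside $K$ are, with multiplicities, the zeros of $h_T(x^2)$ outside $K$.
\end{lem}

\begin{proof}
By definition, $xh_T(x^2)=\varphi(T)/\varphi(T')$, and $\varphi(T')=\prod_B\varphi(B)$. The Schur complement at the root gives $\varphi(T)/\varphi(T')=x-\sum_B\varphi(B')/\varphi(B)$. The assertions follow.
\end{proof}

Thus $g_T$ and $h_T$ do not change when some branches are replaced by other rooted trees with the same sum of the functions $g_B$. We use this throughout.

Let $r_1<r_2<\cdots$ be positive integers, and put $r_0=0$ and $d_j=r_j-r_{j-1}$. Let $C_{-1}$ and $C_0$ be the one-vertex tree. For $j\geqslant1$, the tree $C_j=C(r_1,\ldots,r_j)$ is obtained by attaching $d_j$ copies of $C_{j-1}$ to $C_{j-2}$. The next lemma restates results of \cite{csi,gmt}.

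We say that a monic real polynomial $P$ {\sl interlaces} a monic polynomial $Q$ if $Q$ has simple real zeros, $\deg P=\deg Q-1$, and $P$ has a zero strictly between any two consecutive zeros of $Q$. In that case $P/Q$ has a positive residue at every zero of $Q$, and these residues add up to $1$. Conversely, the zeros of a sum $\sum w_s/(y-\theta_s)$ with all $w_s>0$ and distinct real $\theta_s$ interlace its poles.

\begin{lem}\label{csi}
For $j\geqslant1$, we have $h_{C_j}=(y-r_j)g_{C_{j-1}}$, $h_{C_{j-1}}=(y-r_j)g_{C_j}$ and
\begin{equation}\label{gC}
g_{C_j}=\frac{(y-r_{j-1})(y-r_{j-3})\cdots}{(y-r_j)(y-r_{j-2})\cdots},
\end{equation}
where the indices are positive in the numerator and nonnegative in the denominator. If $r_1,\ldots,r_j$ are squares, then $C_j$ is integral. Consequently, if $N$ interlaces $Q$ and all zeros of $NQ$ are squares, then $N/Q=g_T$ for some integral rooted tree $T$.
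\end{lem}

\begin{proof}
The first two identities are equivalent, since $h_T=1/(yg_T)$. The first holds for $j=1$. If they hold for $j$, then $h_{C_{j+1}}=h_{C_{j-1}}-d_{j+1}g_{C_j}=(y-r_{j+1})g_{C_j}$, so they hold for $j+1$. Comparing the two expressions for $h_{C_j}$ gives $g_{C_{j+1}}=g_{C_{j-1}}(y-r_j)/(y-r_{j+1})$. Together with $g_{C_0}=1/y$ and $g_{C_1}=1/(y-r_1)$, this proves (\ref{gC}). Integrality follows from Lemma \ref{basic} by induction. For the last assertion, let $r_1,\ldots,r_j$ be the positive zeros of $NQ$.
\end{proof}

Some small trees will be used repeatedly. Let $S_0$ be the one-vertex tree. For a square $p\geqslant4$, put $S_p=C(p)$, $L_p=C(p-1,p)$ and $X_p=C(1,p)$. The first two are the star $K_{1,p}$, rooted at its center and at a leaf, and the third has order $2p-1$. All of them are integral, and
\begin{equation}\label{small}
g_{S_0}=\frac1y,\qquad g_{S_p}=\frac1{y-p},\qquad g_{L_p}=\frac{y-p+1}{y(y-p)},\qquad g_{X_p}=\frac{y-1}{y(y-p)}.
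\end{equation}
It follows that
\begin{align}
g_{S_0}+g_{S_p}&=g_{L_p}+g_{X_p},\label{swap1}\\
(p-1)g_{S_0}+g_{S_p}&=p\,g_{L_p}.\label{swap2}
\end{align}
Replacing the trees on the left of (\ref{swap1}) by those on the right increases the total order by $2p-2$. Doing so in (\ref{swap2}) increases the total nullity by $(p-1)(p-2)$.

\section{A class of trees}

Here we construct trees with integral branches for which $h_T$ has prescribed zeros. A {\sl positive combination} of a finite set is a real linear combination in which every element of the set has a positive coefficient. We begin with a standard fact about semigroups.

\begin{lem}\label{semi}
Let $\cG$ be a finite subset of $\Q(y)$, and let $u,v$ belong to the additive group generated by $\cG$. If $v$ is a positive combination of $\cG$, then for every large integer $z$, the function $u+zv$ is a sum of elements of $\cG$, repetitions allowed.
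\end{lem}

\begin{proof}
The real solutions of $\sum_{g\in\cG}c_gg=v$ form an affine space defined over $\Q$, so there is a positive rational solution. Hence $Mv=\sum n_gg$ for some positive integers $M$ and $n_g$. Write each of $u,u+v,\ldots,u+(M-1)v$ as an integer combination of $\cG$. Adding a large multiple of $Mv$ makes all coefficients nonnegative.
\end{proof}

Define the {\sl distance} between nonnegative reals $s$ and $t$ to be $|\sqrt s-\sqrt t|$. For a real $\nu\geqslant4$, put
$$Z(\nu)=\{(a-1)^2,a^2,(a+1)^2\},\qquad\text{where } a=\left\lfloor\sqrt\nu+\tfrac12\right\rfloor.$$
The elements of $Z(\nu)$ are at distance at most $3/2$ from $\nu$. For $P=\prod_{j=1}^m(y-\nu_j)$ with all $\nu_j\geqslant4$, let $\cN(P)$ be the set of polynomials $\prod_{j=1}^m(y-z_j)$ with $z_j\in Z(\nu_j)$.

\begin{lem}\label{box}
The set $\cN(P)$ generates the additive group of all integer polynomials of degree at most $m$, and $P$ is a positive combination of $\cN(P)$.
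\end{lem}

\begin{proof}
Both statements follow from the case $m=1$ by multiplying out. In that case the group contains the coprime integers $2a-1$ and $2a+1$, so it contains $1$ and $y$. Moreover, $(a-1)^2<\nu_1<(a+1)^2$, so $\nu_1$ is a mean of the elements of $Z(\nu_1)$ with positive weights.
\end{proof}

For a monic $Q\in\Z[y]$, let $\Lambda(Q)$ be the group of all $A/Q$ with $A\in\Z[y]$ and $\deg A<\deg Q$.

\begin{lem}\label{level1}
Let $q_0<\cdots<q_m$ be squares at mutual distances at least $4$, and let $Q=\prod_j(y-q_j)$. Suppose that $E\in\Z[y]$ interlaces $Q$. Then for every large integer $z$, there is a rooted tree $T$ with integral branches such that $h_T=(y-z)E/Q$.
\end{lem}

\begin{proof}
Let $P$ be the monic polynomial with zeros $(\sqrt{q_j}+2)^2$ for $0\leqslant j<m$. Every $N\in\cN(P)$ interlaces $Q$. Let $\cG$ consist of the functions $N/Q$ with $N\in\cN(P)$ and the functions $1/(y-q_j)$. By Lemma \ref{csi}, each element of $\cG$ is $g_B$ for an integral rooted tree $B$. By Lemma \ref{box}, $\cG$ generates $\Lambda(Q)$, which contains $v=E/Q$ and $u=1-yv$.

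The residues of $v$ are positive, and so are those of $v-\varepsilon\sum_{N\in\cN(P)}N/Q$ for small $\varepsilon>0$. Hence $v$ is a positive combination of $\cG$. By Lemma \ref{semi}, $u+zv=1-(y-z)E/Q$ is a sum of elements of $\cG$ for large $z$. Take the corresponding trees as the branches of $T$.
\end{proof}

\section{Trees with prescribed eigenvalues}

Throughout this section, $K\subset\R$ is a totally real Galois number field with ring of integers $\cO_K$. Lemma \ref{level1} can only prescribe eigenvalues that are separated by integers. To go further, we use the trees of that lemma as branches, so that the separating points may be taken from $\cO_K$. Call a set of nonnegative reals {\sl sparse} if its elements are at mutual distances at least $10$.

\begin{lem}\label{level2}
Let $\beta_0,\ldots,\beta_k\in\cO_K$ be such that the minimal polynomials $D_i$ of the numbers $\beta_i^2$ over $\Q$ are distinct, and put $D=D_0\cdots D_k$. Let $P\in\Z[y]$ interlace $D$, and write
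$$\frac PD=\sum_{i=0}^k w_i\frac{P_i}{D_i},$$
where $w_i>0$ and $P_i$ interlaces $D_i$. Suppose that for each $i$ the zeros of $P_iD_i$ form a sparse set. Then there is a tree having all zeros of $P(x^2)$ as eigenvalues, whose eigenvalues outside $K$ are simple and are zeros of $P(x^2)$.
\end{lem}

\begin{proof}
Note that every zero of $D$ is the square of an element of $K$. Let $I$ be the ideal of $\Z[y]$ generated by $D/D_0,\ldots,D/D_k$. These polynomials have no common zero, so $I$ contains a positive integer $M$. It also contains $D$.

We first find a polynomial in $I$ with large zeros. Choose a totally positive $\omega\in\cO_K$ generating $K$ and an integer $c$ exceeding all its conjugates, and put $\omega_i=\omega+ic$. The numbers $\sigma(\omega_i)$, for $\sigma\in{\rm Gal}(K/\Q)$ and $0\leqslant i\leqslant k$, are positive and distinct. For a large multiple $t$ of $M$, let
$$E_0=\prod_{i=0}^k\prod_{\sigma}\big(y-\sigma(\beta_i+t\omega_i)^2\big)\in\Z[y].$$
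Modulo $M$, this polynomial is congruent to $\prod_i\prod_\sigma(y-\sigma(\beta_i)^2)$, which is a multiple of $D$. Hence $E_0\in I$. Let $e_1<\cdots<e_l$ be the zeros of $E_0$ and let $q_0$ be the largest zero of $D$. As $t$ is large, there are squares $q_1,\ldots,q_l,e_{l+1}$ such that
$$q_0<e_1<q_1<e_2<\cdots<e_l<q_l<e_{l+1}$$
and these numbers form a sparse set. Put $E=(y-e_{l+1})E_0\in I$ and $Q=\prod_{j=1}^l(y-q_j)$.

Next we construct the branches. For each $i$, the zeros of $D_iQ$ and of $P_iE$ together form a sparse set, and they alternate, starting with a zero of $D_iQ$ and ending with a zero of $P_iE$. Let $N\in\cN(P_iE)$. Then the zeros of $D_iQ$ and $N$ alternate in the same way, and the zeros of $yN$ are squares at mutual distances at least $4$. We claim that for every large square $w$ there is a rooted tree $B$ with all eigenvalues in $K$ and
\begin{equation}\label{branch}
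g_B=\frac{N}{D_iW},\qquad\text{where } W=(y-w)Q.
\end{equation}
If $D_i=y$, this follows from Lemma \ref{csi}. Otherwise $D_iQ$ interlaces $yN$, and Lemma \ref{level1} gives a tree $B$ with integral branches and $h_B=(y-w)D_iQ/(yN)$. This is (\ref{branch}), and the eigenvalues of $B$ are in $K$ by Lemma \ref{basic}.

There are finitely many pairs $(i,N)$, so we may fix one square $w>e_{l+1}$ that works for all of them. Let $\cG$ be the set of functions (\ref{branch}) and let $H$ be the group it generates. Since $\deg P_iE=\deg D_iW-1$, Lemma \ref{box} shows that $\Lambda(D_iW)\subseteq H$ for every $i$. It follows that
\begin{equation}\label{ideal}
\frac{A}{DW}\in H\qquad\text{whenever } A\in I \text{ and } \deg A<\deg DW.
\end{equation}
Indeed, $A/(DW)=\sum_iA_i/(D_iW)$ with $A_i\in\Z[y]$. Each term is a polynomial plus an element of $\Lambda(D_iW)$, and the polynomials add up to $0$ because the sum vanishes at infinity.

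Now put
$$v=\frac{PE}{DW}=\sum_{i=0}^kw_i\frac{P_iE}{D_iW},\qquad u=1-yv=\frac{DW-yPE}{DW}.$$
Since $D,E\in I$, we have $u,v\in H$ by (\ref{ideal}). By Lemma \ref{box}, $v$ is a positive combination of $\cG$. By Lemma \ref{semi}, for a large square $z$ the function $u+zv$ is a sum of elements of $\cG$. The tree $T$ with the corresponding branches satisfies
$$h_T=\frac{(y-z)PE}{DW}.$$
The zeros of $P$ are positive and are simple zeros of $h_T$. All other zeros of $h_T$ are squares of elements of $K$. Lemma \ref{basic} completes the proof.
\end{proof}

The separating points are supplied by the following familiar property of $\cO_K$. Let $\sigma_1,\ldots,\sigma_d$ be the automorphisms of $K$, with $\sigma_1$ the identity.

\begin{lem}\label{dense}
Let $d\geqslant2$ and let $J$ be a real interval of positive length. There is a constant $c$ such that for all reals $x_2,\ldots,x_d$, some $\beta\in\cO_K\cap J$ satisfies $|\sigma_s(\beta)-x_s|\leqslant c$ for $s=2,\ldots,d$.
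\end{lem}

\begin{proof}
Let $b_1,\ldots,b_d$ be an integral basis and let $x_1$ be an interior point of $J$. Since $\cO_K$ is a subgroup of $\R$ of rank at least $2$, it has nonzero elements $\omega$ of arbitrarily small absolute value. The images of $\omega b_1,\ldots,\omega b_d$ under $(\sigma_1,\ldots,\sigma_d)$ form a basis of $\R^d$. Rounding the coordinates of $(x_1,\ldots,x_d)$ in this basis gives $\beta\in\cO_K$ with $|\sigma_s(\beta)-x_s|\leqslant\sum_j|\sigma_s(\omega b_j)|$ for all $s$. For $s=1$ this bound is $|\omega|\sum_j|b_j|$, so $\beta\in J$ if $|\omega|$ is small enough.
\end{proof}

Now let $\Sigma$ be a finite set of nonzero totally real algebraic integers, closed under conjugation and change of sign. Let $\lambda_1<\cdots<\lambda_k$ be its positive elements, and put $\lambda_{k+1}=\infty$. The polynomial $F=\prod_{i=1}^k(y-\lambda_i^2)$ has integer coefficients, and $\Sigma$ is the set of zeros of $F(x^2)$. We shall apply Lemma \ref{level2} with $\beta_0=0$ and $\lambda_i<\beta_i<\lambda_{i+1}$ for $1\leqslant i\leqslant k$.

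Suppose first that $\beta_1,\ldots,\beta_k$ can be chosen in $\Z$. Then we take $P=F$. Every $D_i$ is linear, so the sparseness condition holds trivially.

Suppose next that $K\neq\Q$, and put $m=k(d-1)$. Fix compact intervals $J_i\subset(\lambda_i,\lambda_{i+1})$ of positive length, and number the pairs $(i,s)$ with $1\leqslant i\leqslant k$ and $2\leqslant s\leqslant d$ as $j(i,s)=1,\ldots,m$. Let $t$ be a large integer; implied constants below do not depend on $t$. By Lemma \ref{dense}, there are $\beta_i\in\cO_K\cap J_i$ with
$$\sigma_s(\beta_i)=2j(i,s)\,t+O(1)\qquad(2\leqslant s\leqslant d).$$
All the numbers $\sigma_s(\beta_i)$ with $i\geqslant1$ are positive and distinct. So $D_0=y$, and $D_i=\prod_{s=1}^d(y-\sigma_s(\beta_i)^2)$ for $i\geqslant1$. The polynomial
$$P=F\cdot\prod_{j=1}^m\big(y-(2j-1)^2t^2\big)$$
has degree $kd$ and interlaces $D$. It remains to verify sparseness for $i\geqslant1$.

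The $2k+1$ smallest zeros of $PD$ are bounded, and bounded away from each other. The remaining ones are $j^2t^2+O(t)$ for $j=1,\ldots,2m$. The residue of $P/D$ at a zero $\theta$ of $D$ is $P(\theta)/D'(\theta)$, a quotient of two products of $kd$ differences of zeros. If $\theta$ is one of the bounded zeros, each product has $m$ factors of exact order $t^2$ and $k$ factors of exact order $1$. Otherwise all factors are of exact order $t^2$. Hence all residues are at least some $\varepsilon>0$ independent of $t$.

Write $w_iP_i/D_i=\sum_{s=1}^d\rho_s/(y-\theta_s)$. Then $\rho_s\geqslant\varepsilon$, $\sum_s\rho_s\leqslant1$, and $|\theta_s-\theta_{s'}|\geqslant t^2$ for $s\neq s'$. Let $\nu$ be a zero of $P_i$, and choose $s$ to minimize $|\nu-\theta_s|$. Then
$$\frac{\varepsilon}{|\nu-\theta_s|}\leqslant\sum_{s'\neq s}\frac{\rho_{s'}}{|\nu-\theta_{s'}|}\leqslant\frac2{t^2}.$$
So $\nu$ differs from every zero of $D_i$ by at least $\varepsilon t^2/2$. All these numbers are $O(t^2)$, so the distance from $\nu$ to every zero of $D_i$ is at least a positive constant times $t$. As the zeros of $P_i$ and $D_i$ alternate, they form a sparse set for large $t$.

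In both cases Lemma \ref{level2} applies, and the zeros of $P(x^2)$ are the elements of $\Sigma$ together with some integers. This establishes the following result.

\begin{thm}\label{inverse}
Let $K$ be a totally real Galois number field, and let $\Sigma$ be a finite set of nonzero totally real algebraic integers, closed under conjugation and change of sign. If $K=\Q$, assume also that an integer lies strictly between any two positive elements of $\Sigma$. Then there is a tree having every element of $\Sigma$ as an eigenvalue and all its other eigenvalues in $K$. Moreover, the elements of $\Sigma\setminus K$ are simple eigenvalues of this tree.
\end{thm}

\begin{cor}
{\rm(i)} Let $K\neq\Q$ be a totally real Galois number field. A set disjoint from $K$ is the set of eigenvalues outside $K$ of some tree if and only if it is a finite set of totally real algebraic integers closed under conjugation and change of sign.

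{\rm(ii)} Every totally real algebraic integer $\lambda$ is an eigenvalue of a tree whose splitting field is the normal closure of $\Q(\lambda)$.
\end{cor}

\begin{proof}
In (i), the conditions are necessary because trees are bipartite and $K$ is Galois, and they are sufficient by Theorem \ref{inverse}. In (ii), we may assume that $\lambda\neq0$. Let $K$ be the normal closure and let $\Sigma$ consist of the conjugates of $\pm\lambda$.
\end{proof}

We do not know whether the additional assumption for $K=\Q$ in Theorem \ref{inverse} can be dropped.

\section{Trees with a given splitting field}

In this section, we count trees of a given order. The point is that a few choices at the bottom of a Csikv\'ari tree can be made independently in all its many subtrees, without affecting integrality.

Call an infinite increasing sequence of squares $r_1,r_2,\ldots$ {\sl admissible} if it begins with
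$$1,\ 4,\ 9,\ 16,\ 25,\ 36,\ 36^2,$$
and $r_j$ is even with $r_j\leqslant r_{j-1}^2$ for all $j\geqslant6$. Let $s_j$ be the order of $C_j=C(r_1,\ldots,r_j)$, so that $s_j=s_{j-2}+d_js_{j-1}$. We find that
$$s_2=7,\quad s_3=37,\quad s_4=266,\quad s_5=2431,\quad s_6=27007.$$
Since $d_j$ is even for $j\geqslant7$, the number $s_j$ is odd for all $j\geqslant5$. Put $\kappa=0.012$.

\begin{lem}\label{entropy}
For an admissible sequence and $j\geqslant5$, there are at least $\exp(\kappa s_j)$ integral rooted trees $T$ of odd order at most $s_j$ with $g_T=g_{C_j}$.
\end{lem}

\begin{proof}
By (\ref{small}), the trees $S_4,X_4,L_4,S_0$ have $g_B=(y-z)/(y(y-4))$ with $z=0,1,3,4$, respectively. The tree $C_3$ has six branches of these types, and their values of $z$ add up to $9$. Any six such branches with sum $9$ give the same function $h$. Let $\cA_3$ consist of the five rooted trees that correspond to the multisets
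$$\{4,1,1,1,1,1\},\ \{3,3,1,1,1,0\},\ \{4,3,1,1,0,0\},\ \{3,3,3,0,0,0\},\ \{4,4,1,0,0,0\}.$$
Their orders are $37,37,31,31,25$. (They are among the integral trees of spectral radius $3$ classified in \cite{bh}.) Put $\cA_2=\{C_2\}$. For $j\geqslant4$, let $\cA_j$ consist of all trees obtained by attaching $d_j$ members of $\cA_{j-1}$, repetitions allowed, to a member of $\cA_{j-2}$.

By Lemmas \ref{basic} and \ref{csi} and induction, every $T\in\cA_j$ has the following properties. First, $h_T=h_{C_j}$, so $\sqrt{r_j}$ is an eigenvalue of $T$. Second, the eigenvalues of $T$ and of its branches are integers of absolute value at most $\sqrt{r_j}$. Third, the order of $T$ is at most $s_j$ and has the same parity as $s_j$.

In particular, no branch of a member of $\cA_{j-2}$ belongs to $\cA_{j-1}$. So a member of $\cA_j$ determines the member of $\cA_{j-2}$ and the multiset of attached trees from which it arises. Writing $a_j=|\cA_j|$, we get
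$$a_j=a_{j-2}\binom{a_{j-1}+d_j-1}{d_j}\geqslant\frac{a_{j-2}\,a_{j-1}^{d_j}}{d_j!}.$$
Thus $a_4=330>\exp(\kappa s_4)$, and $a_5\geqslant5\cdot330^9/9!>\exp(40)$. We claim that
$$\log a_j\geqslant\kappa s_j+3\log r_j\qquad(j\geqslant5),$$
where logarithms are natural. For $j=5$ the right side is less than $39$. For $j\geqslant6$ we have $6\leqslant d_j\leqslant r_j\leqslant r_{j-1}^2$, so by induction
\begin{align*}
\log a_j&\geqslant\kappa s_{j-2}+d_j\big(\kappa s_{j-1}+3\log r_{j-1}-\log d_j\big)\\
&\geqslant\kappa s_j+d_j\log r_{j-1}\geqslant\kappa s_j+3\log r_j.\qedhere
\end{align*}
\end{proof}

To reach every order, we need a way of making small changes. Expanding (\ref{gC}) in partial fractions for $C_6=C(1,4,9,16,25,36)$ gives
\begin{equation}\label{stars}
512\,g_{C_6}=\frac{512(y-1)(y-9)(y-25)}{y(y-4)(y-16)(y-36)}=\frac{50}{y}+\frac{105}{y-4}+\frac{126}{y-16}+\frac{231}{y-36}.
\end{equation}
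So $512$ branches $C_6$ may be replaced by the forest $\Phi$ made of $50$ copies of $S_0$, $105$ of $S_4$, $126$ of $S_{16}$ and $231$ of $S_{36}$. The order of $\Phi$ is $11264$.

\begin{lem}\label{pair}
For an admissible sequence and $j\geqslant7$, there are two integral rooted trees $T$ with $g_T=g_{C_j}$ whose orders are at most $s_j$ and differ by exactly $2$.
\end{lem}

\begin{proof}
The tree $C_7$ has $d_7=1260$ branches $C_6$. Replace $512$ of them by $\Phi$. Then apply (\ref{swap1}) either twelve times with $p=4$, which adds $72$ vertices, or once with $p=36$, which adds $70$ vertices. Both resulting trees are smaller than $C_7$, and they are integral by Lemma \ref{basic}. For $j\geqslant8$, replace one branch $C_{j-1}$ of $C_j$ by each of the two trees found for $j-1$.
\end{proof}

Now fix a totally real Galois number field $K$, possibly $\Q$. We obtain trees with splitting field $K$ by averaging the functions $g$ of several Csikv\'ari trees.

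Choose a totally positive algebraic integer generating $K$, with conjugates $\alpha_1<\cdots<\alpha_m$. After multiplying it by an integer, we may assume that $\alpha_1\geqslant10$ and $\alpha_{l+1}-\alpha_l\geqslant10$. Put $F=\prod_l(y-\alpha_l^2)\in\Z[y]$. By Lemmas \ref{semi} and \ref{box}, every large multiple of $F$ is a sum of elements of $\cN(F)$. Comparing leading coefficients, we find an {\sl odd} integer $M$ and squares $z_{il}\in Z(\alpha_l^2)$ such that
\begin{equation}\label{average}
F=\frac1M\sum_{i=1}^M\prod_{l=1}^m(y-z_{il}).
\end{equation}
With $q_l=\lfloor\alpha_l+5\rfloor^2$, we have $1<z_{i1}<q_1<\cdots<z_{im}<q_m$ for every $i$. Let $U\geqslant\max\{40^2,q_m\}$ be a square divisible by $4M$. For $1\leqslant i\leqslant M$, consider the sequence that begins with $1,4,9,16,25,36$ and continues with
$$36^2,\ 38^2,\ 40^2,\ \ldots,\ U,\quad Uz_{i1},\ Uq_1,\ \ldots,\ Uz_{im},\ Uq_m,\quad 4Uq_m,\ 4^2Uq_m,\ \ldots.$$
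We omit $38^2$ if necessary, so that $U$ has an even index $a$. These $M$ sequences are admissible. They differ only at the odd indices $a+1,\ldots,a+2m-1$, and all their terms from index $a$ on are divisible by $M$. We mark objects belonging to the $i$th sequence with a superscript $(i)$.

Let $J>a+2m$ be odd, let $r$ be the common term of index $J-1$, and put
$$\bar g=\frac1M\sum_{i=1}^Mg_{C^{(i)}_{J-1}}.$$
By (\ref{gC}) and (\ref{average}), the zeros of $\bar g$ are $U\alpha_1^2,\ldots,U\alpha_m^2$ and some squares.

The branches of $C^{(i)}_{J-2}$ are $d^{(i)}_j$ copies of $C^{(i)}_{j-1}$ for each odd $j\leqslant J-2$. Those with $j<a$ do not depend on $i$, while for $j>a$ the number $d_j^{(i)}$ is divisible by $M$. Let $T_0$ be the rooted tree having the common branches with $j<a$, together with $d_j^{(i)}/M$ copies of $C^{(i)}_{j-1}$ for every $i$ and every odd $j$ with $a<j\leqslant J-2$. The order $|T_0|$ of $T_0$ is the mean of the numbers $s^{(i)}_{J-2}$, and by Lemma \ref{csi},
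$$h_{T_0}=\frac1M\sum_{i=1}^Mh_{C^{(i)}_{J-2}}=(y-r)\bar g.$$
Let $c$ be an integer for which $b=Mc^2-r/M$ is positive. For each $i$, attach to $T_0$ any $b$ integral rooted trees having the same function $g$ as $C^{(i)}_{J-1}$. The resulting tree $T$ has integral branches and satisfies
$$h_T=(y-r-Mb)\bar g=(y-M^2c^2)\bar g.$$
By Lemma \ref{basic}, the splitting field of $T$ is $\Q(\alpha_1,\ldots,\alpha_m)=K$.

It remains to choose $J$, $c$ and the attached trees so that $T$ has a given large order $n$. All asymptotic notation refers to $n\to\infty$ with $K$ fixed. Let $J$ be an odd integer nearest to $(\log n)^{1/3}$, and write $s^{(i)}=s^{(i)}_{J-1}$. We have $r_j^{(i)}=O(4^j)$ and $2s^{(i)}_{j-1}\leqslant s^{(i)}_j\leqslant(d^{(i)}_j+1)s^{(i)}_{j-1}$. Hence $2^{J-1}\leqslant s^{(i)}\leqslant\exp(O(J^2))$, and so
\begin{equation}\label{scale}
r,\ |T_0|,\ s^{(i)}=n^{o(1)}\qquad\text{and}\qquad\log n=o\big(s^{(i)}\big).
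\end{equation}
By Lemma \ref{entropy}, for each $i$ there is a family $\cB_i$ of at least $\exp(\kappa s^{(i)})/s^{(i)}$ integral rooted trees with the same $g$ as $C^{(i)}_{J-1}$, all of one odd order $t_i\leqslant s^{(i)}$. As $M$ is odd, $t=t_1+\cdots+t_M$ is odd. Let $t_0$ and $t_0+2$ be the orders of the two trees of Lemma \ref{pair} for $C^{(1)}_{J-1}$.

Put $f=\lfloor n^{2/3}\rfloor$. Among the $b$ trees attached for $i=1$, we take $k$ copies of the larger of these two trees and $f-k$ copies of the smaller. All other attached trees are taken from the appropriate families $\cB_i$. The order of $T$ is then $n(c)+2k$, where
$$n(c)=|T_0|+bt+f(t_0-t_1)=Mtc^2+n(0),\qquad |n(0)|\leqslant n^{2/3+o(1)}.$$
Since $Mt$ is odd, the parity of $n(c)$ alternates with $c$. Let $c$ be the largest integer such that $n-n(c)$ is even and nonnegative. Then $c=O(\sqrt n)$ and
$$n-n(c)<n(c+2)-n(c)=4Mt(c+1)\leqslant n^{1/2+o(1)}.$$
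So $k=(n-n(c))/2$ lies between $0$ and $f$. Also $bt=(1+o(1))n$, which gives $b=n^{1-o(1)}$ and $f=o(b)$. Thus the construction is possible, and it produces trees of order exactly $n$.

There are at least $\prod_i|\cB_i|^{b-f}$ ordered choices for the trees taken from the families $\cB_i$. The rooted tree $T$ determines the multiset of these trees, so it arises from at most $(Mb)!\leqslant n^{Mb}$ choices. An unrooted tree arises from at most $n$ rooted ones. By (\ref{scale}), the logarithm of the number of trees obtained is at least
$$(b-f)\sum_{i=1}^M\big(\kappa s^{(i)}-\log s^{(i)}\big)-(Mb+1)\log n=(\kappa-o(1))\,b\sum_{i=1}^Ms^{(i)}\geqslant(\kappa-o(1))\,n.$$
Since $\kappa>\log1.01$, we arrive at the following theorem.

\begin{thm}\label{count}
Let $K$ be a totally real Galois number field. For every sufficiently large $n$, at least $1.01^n$ trees of order $n$ have splitting field $K$. In particular, there are at least $1.01^n$ integral trees of every sufficiently large order $n$.
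\end{thm}

We have not tried to optimize the constant. Note that the squares of the positive eigenvalues of an integral tree of order $n$ form a partition of $n-1$, so such trees have only $\exp(O(\sqrt n))$ different spectra. Theorem \ref{count} therefore gives the integral analogue of Schwenk's theorem \cite{sch}: all but an exponentially small proportion of the integral trees of order $n$ are cospectral with another integral tree.

\section{Integral trees of large nullity}

The nullity can be adjusted in the same way as the order, using (\ref{swap2}) in place of (\ref{swap1}). Let $\nu$ be the nullity of $C_6=C(1,4,9,16,25,36)$. It is odd, because the order of $C_6$ is odd.

Given a large integer $n$, put $f=\lfloor n^{2/3}\rfloor$. For an integer $c$ with $c^2-36\geqslant512f$, let $T$ be obtained from $C(1,4,9,16,25,36,c^2)$ by replacing $512f$ of its branches $C_6$ with $f$ copies of the forest $\Phi$. By (\ref{stars}), $h_T=(y-c^2)g_{C_6}$, and this function has a simple pole at $0$. So by Lemma \ref{basic}, the nullity of $T$ is one less than the total nullity of its branches, and this remains true after any further replacement that preserves $h_T$. In particular, the nullity of $T$ is
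$$n(c)=\nu c^2+\nu_0+\nu_1f$$
for some absolute constants $\nu_0$ and $\nu_1$.

Let $c$ be the largest integer for which $\Delta=n-n(c)$ is even and at least $2380$. Then $c^2=(1+o(1))n/\nu$, so $T$ is defined, and $\Delta=O(\sqrt n)$. Since $1190\equiv2\pmod6$, we can write $\Delta=6i+1190j$ with $i\geqslant0$ and $j\in\{0,1,2\}$. Apply (\ref{swap2}) $i$ times with $p=4$ and $j$ times with $p=36$. There are enough branches $S_0$, $S_4$ and $S_{36}$ for this, as $i=o(f)$. The nullity increases by $6i+1190j=\Delta$, and the new tree is integral by Lemma \ref{basic}. This gives our last result.

\begin{thm}\label{nullity}
Every sufficiently large integer is the nullity of an integral tree.
\end{thm}

\end{document}
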